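\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin = 1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dVol}{dVol}

\title[Heat trace of varieties with nodal tangent cones]{Heat trace and zeta
function of projective varieties with nodal tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
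The heat trace of a singular algebraic curve has a complete small time expansion
in powers of $t$ and $\log t$, and it has been an open problem whether this is
true of all projective varieties. We show that it fails in every dimension
$n\ge2$, already for the scalar Laplacian of the Fubini--Study metric on a
variety with one singular point. For a class of isolated singularities whose
tangent cones have double normal crossings, we find the form of the heat trace up
to a bounded error. It contains a term $\kappa\log\log(1/t)$, where $\kappa$ is an
explicit curvature integral over the double locus. If $\kappa\neq0$, the spectral
zeta function has no meromorphic continuation to the origin.
\end{abstract}

\maketitle

\section{Introduction}

On the regular part $M$ of an irreducible projective variety $V\subset\CP^N$ of
complex dimension $n$, any Hermitian metric on $\CP^N$ induces a Riemannian metric
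$g$, which is incomplete when $V$ is singular. The main example is the
Fubini--Study metric, which we normalize to have holomorphic sectional curvature
$4$. Let $\Delta\ge0$ be the Friedrichs extension of the Laplacian on
$C_c^\infty(M)$. By work of Li and Tian \cite{LT}, its spectrum $\{\mu_i\}$ is
discrete and $e^{-t\Delta}$ is trace class.

This paper concerns the existence of a polyhomogeneous expansion
\begin{equation}\label{eq:phg}
\Tr e^{-t\Delta}\sim\sum_{\alpha,j}a_{\alpha,j}\,t^\alpha\log^jt,\qquad t\to0,
\end{equation}
where each half plane $\operatorname{Re}\alpha\le C$ contributes finitely many
terms. Such an expansion gives the meromorphic continuation of
$\zeta(s)=\sum_{\mu_i>0}\mu_i^{-s}$, on which the usual definition of the
determinant rests. Br\"uning and Lesch \cite{BL} proved \eqref{eq:phg} for all
algebraic curves. Grieser and Lesch \cite[\S1]{GL}, in their study of isolated
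singularities, stated its existence in general as an open problem. Our first
result answers this question in the negative.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is an irreducible projective variety of dimension $n$,
with exactly one singular point, such that for the Fubini--Study metric the
following hold.
\begin{enumerate}
\item No finite sum $\sum a_it^{\alpha_i}|\log t|^{\beta_i}$, with
$\alpha_i\in\CC$ and $\beta_i\in\RR$, differs from $\Tr e^{-t\Delta}$ by $O(1)$ as
$t\to0$. In particular there is no expansion \eqref{eq:phg}.
\item The function $\zeta(s)$ continues meromorphically to
$\operatorname{Re}s>0$, but not to any neighborhood of $s=0$.
\end{enumerate}
\end{theorem}

We prove this by computing the term which is missing from \eqref{eq:phg}. Let $p$
be an isolated singular point, $\wt V$ the blowup of $V$ at $p$, and
$\Gamma\subset\wt V$ the exceptional divisor with its scheme structure, that is,
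the projectivized tangent cone. We say that $p$ is of \emph{nodal type} if near
each point of $\Gamma$ the pair $(\wt V,\Gamma)$ is isomorphic to
\begin{equation}\label{eq:nodal-type}
\big(\CC_z\times\CC^{n-1},\{z=0\}\big)\quad\text{or}\quad
\big(\{xy=z^m\}\times\CC^{n-2},\{z=0\}\big),\quad m\ge1.
\end{equation}
The normalization $\wh C$ of the punctured tangent cone is then smooth, and the
Hermitian form on $T_p\CP^N$ gives it a conic metric. Let $\wh D\subset\wh C$ be
the preimage of the double locus, and $\wh D_1(p)$ the set of its points at
distance one from the vertex. The integer $m$ is locally constant on $\wh D$. Let
$\mathsf a_j$ denote the local heat invariants, normalized so that
$e^{-t\Delta}(q,q)\sim(4\pi t)^{-n}\sum\mathsf a_j(q)t^j$ on a closed
$2n$-manifold. Thus $\mathsf a_1=S/6$, where $S$ is the scalar curvature.

\begin{theorem}\label{thm:trace}
Let $n\ge2$, and assume that all singular points of $V$ are isolated and of nodal
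type. For any Hermitian metric on $\CP^N$,
\begin{equation}\label{eq:trace}
\Tr e^{-t\Delta}=\sum_{\alpha}\sum_{j=0}^2a_{\alpha,j}\,t^\alpha\log^jt
+\kappa\log\log\frac1t+O(1),\qquad t\to0,
\end{equation}
where $\alpha$ runs over a finite subset of $\mathbb Q\cap[-n,0]$ and
\begin{equation}\label{eq:kappa}
\kappa=-\frac{2\pi}{(4\pi)^n}\sum_{p}\int_{\wh D_1(p)}
\frac{\mathsf a_{n-1}(\wh C)}{m+2}\,\dVol.
\end{equation}
\end{theorem}

On a surface, an isolated singularity is of nodal type exactly when $\Gamma$ is a
reduced curve with at most ordinary nodes, since every one-parameter deformation
of a node has the form $xy=\tau(z)$. In this case $\kappa$ has a sign, and whether
it vanishes does not depend on the metric.

\begin{theorem}\label{thm:surface}
Let $n=2$ in Theorem \ref{thm:trace}. Then
\begin{equation}\label{eq:kappa-surface}
\kappa=\frac1{12}\sum_{\mathrm{nodes}}\frac{8-K_+-K_-}{m+2}\ \ge0,
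\end{equation}
where $K_\pm$ are the Gauss curvatures at the node of the two branches of
$\Gamma$, in the Fubini--Study metric of $\mathbb P(T_p\CP^N)$. We have
$\kappa>0$ unless every branch at every node has a flex there. For the normal
quartic
\begin{equation}\label{eq:quartic}
V=\{w_0(w_1w_2w_3+w_1^3+w_2^3)+w_3^4=0\}\subset\CP^3
\end{equation}
with the Fubini--Study metric, $\kappa=4/9$. For $l\ge1$, the zeta function of
the Segre embedding of $V\times\CP^l$ is not meromorphic at $s=l$.
\end{theorem}

Theorems \ref{thm:trace} and \ref{thm:surface} are proved in Section
\ref{sec:asymptotics}. We do not analyze the bounded remainder in
\eqref{eq:trace}, so we make no claim about \eqref{eq:phg} when $\kappa=0$, as
happens for the surface singularities of type $A$. Theorem \ref{thm:main} is an
elementary consequence of \eqref{eq:trace} once we have an example.

\begin{proof}[Proof of Theorem \ref{thm:main} using Theorem \ref{thm:trace}]
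Proposition \ref{prop:example} below gives a variety with one singular point and
$\kappa\ne0$. If (1) failed, $\log\log(1/t)$ would differ by $O(1)$ from a finite
sum of the stated form. The terms of largest order in such a sum add up to
$t^a|\log t|^\beta\Theta(\log t)$, where $a$ is real and $\Theta$ is a nonzero
trigonometric polynomial. The sum is therefore either bounded, or larger in
modulus than a positive power of $|\log t|$ along a sequence $t\to0$. Both cases
are impossible.

For (2), take the Mellin transform of \eqref{eq:trace} and use
$\int_0^1t^{s-1}\log\log(1/t)\,dt=(\Gamma'(1)-\log s)/s$. This continues $\zeta$
to $\operatorname{Re}s>0$ and gives
\[
\zeta(s)=Z(s)-\kappa\log s+O(1)\quad\text{as }s\downarrow0,
\]
with $Z$ meromorphic on $\CC$. A function which is meromorphic at $0$ cannot be
$-\kappa\log s+O(1)$.
\end{proof}

Our approach is taken from the work of Gell-Redman and Swoboda \cite{GRS} on
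incomplete cusp edges, whose fibers $Z$ collapse like $dr^2+r^{2k}g_Z$ with $k>1$.
They observe that the heat kernel then has two time scales, $t\sim r^2$ and
$t\sim r^{2k}$. They give each scale its own model problem, and obtain a
polyhomogeneous heat trace from Melrose's pushforward theorem \cite{Mel}. A
singularity of nodal type also contains a cusp: at distance $r$ from $p$, the two
sheets of the tangent cone are joined by a neck of radius $r^k$, with
\[
k=1+m/2.
\]
We separate the same two scales. The difference is in the fiber. In \cite{GRS} it
is compact, so that for $t\gg r^{2k}$ the heat flow relaxes exponentially fast to
the fiber harmonic forms. Here it is the noncompact conic $\{xy=1\}$, and the
relaxation is only logarithmic.

Heuristically, for $r^k\ll\sqrt t\ll r$ the neck acts as a potential of strength
$\pi/\log(\sqrt t/r^k)$ concentrated on the double locus. Its first order effect
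on the heat trace contains a scale invariant curvature term, which is multiplied
by
\[
\int_{\sqrt t}^{t^{1/2k}}\frac{dr}{r\,\big(1+\log(\sqrt t/r^k)\big)}
=\frac1k\log\log\frac1t+O(1).
\]
The difficulty is that this term is smaller than the leading contribution of the
neck by a power of $t$, while the approximation by a potential is accurate only to
a power of $1/\log t$. We overcome this in Proposition \ref{prop:neck} by showing
that local traces depend smoothly on the ambient metric, uniformly as the neck
closes. This allows us to expand in powers first, and then to find the logarithmic
behavior of a single coefficient by interpolation.

Earlier results on heat traces of general singular varieties of dimension at
least two are estimates; see Nagase \cite{Nag}, Pati \cite{Pat}, Li--Tian
\cite{LT} and Bei \cite{Bei}. Complete expansions are known for conic, edge and
iterated edge metrics, by Cheeger \cite{Che}, Br\"uning--Seeley \cite{BS},
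Mazzeo--Vertman \cite{MV} and Albin--Gell-Redman \cite{AG}, among others. The
metrics considered here are not of these types.

Two other lines of work are close to ours. Kirsten, Loya and Park \cite{KLP} found
inverse powers of $\log t$ in heat traces on conic manifolds, and logarithmic
singularities of the zeta function. There they are produced by the choice of a
self-adjoint extension other than the Friedrichs extension, whereas here they come
from the geometry alone. Second, it is classical that small holes of codimension
two move eigenvalues by the inverse of a logarithm; see Ozawa \cite{Oz} and
Chavel--Feldman \cite{CF}. Spectra of degenerating algebraic manifolds are studied
by Yoshikawa \cite{Yo} and Dai--Yoshikawa \cite{DY}. Lemma \ref{lem:resolvent}
below is an operator norm version of this effect, and its proof uses the usual
logarithmic test function.

\tableofcontents

\section{Differential geometry near a point of nodal type}\label{sec:geometry}

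Fix a singular point $p$, and affine coordinates $w\in\CC^N$ which are centered
and orthonormal at $p$. After a unitary rotation, a given point of $\Gamma$ is
$[1:0:\dots:0]$, and we write $w=z\,(1,\xi)$ near it. The function $z=w_1$
generates the ideal of $\Gamma$. It thus differs from the function $z$ in
\eqref{eq:nodal-type} by a unit, which can be absorbed into $z$ and $x$. So
$\Gamma$ is covered by \emph{conic charts} and \emph{nodal charts}, given
respectively by
\begin{align}
w&=z\,(1,\xi(v,z)),&&v\in\CC^{n-1},\label{eq:conic-chart}\\
w&=z\,(1,\xi(x,y,v,z)),\quad xy=z^m,&&v\in\CC^{n-2}.\label{eq:nodal-chart}
\end{align}
We extend $\xi$ holomorphically to a polydisc about the origin in all of its
variables, and we take this polydisc small. The map $\xi$ embeds $\Gamma$, whose
Zariski tangent space at the origin is $\{z=0\}$. Hence \emph{the derivative of
$\xi$ in the variables other than $z$ is injective}. In a nodal chart the tangent
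cone is parametrized by $z\,(1,\xi(x,y,v,0))$ with $xy=0$, and its double locus is
$\{x=y=0\}$.

\subsection{The cone and cusp faces}

Define $\rho=|z|$ in a conic chart and $\rho=|z|(|x|^2+|y|^2)^{1/2}$ in a nodal
chart. We first show that the geometry of $M$ is smooth at the scale $\rho$. In a
nodal chart it suffices by symmetry to consider the region $|y|\le2|x|$. There we
set
\begin{equation}\label{eq:corner}
x=a^me^{i\alpha},\qquad z=a^2b\,e^{i\theta},\qquad\text{so that}\quad
\frac yx=b^me^{i(m\theta-2\alpha)},\quad |zx|=a^{m+2}b.
\end{equation}
Allowing $a,b\ge0$ turns this region into a manifold with corners, with a cone
face $\{b=0\}$ and a cusp face $\{a=0\}$.

\begin{lemma}\label{lem:regular-scale}
About a point $(x_0,y_0,v_0,z_0)$ of $M$ with $|y_0|\le2|x_0|$, introduce
coordinates by
\[
x=x_0(1+x'),\qquad v=v_0+x_0v',\qquad z=z_0(1+x_0z').
\]
On a fixed ball in $(x',v',z')$, the metrics $|z_0x_0|^{-2}g$ form a family of
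Riemannian metrics which is smooth in the coordinates $(a,b,\alpha,\theta,v_0)$ of
the center, up to and including $a=0$ and $b=0$. In a conic chart the same holds
for $|z_0|^{-2}g$, with $v=v_0+v'$, $z=z_0(1+z')$ and $z_0=be^{i\theta}$.
\end{lemma}

\begin{proof}
We have $y/x_0=(y_0/x_0)(1+x_0z')^m/(1+x')$, and
\[
\frac{dw}{z_0x_0}=(1,\xi)\,dz'+(1+x_0z')\big(0,\ \xi_x\,dx'+\xi_y\,d(y/x_0)
+\xi_v\,dv'+z_0\xi_z\,dz'\big).
\]
This is smooth in $(x_0,y_0/x_0,v_0,z_0)$, hence in the coordinates
\eqref{eq:corner}. It is injective, because its first component is $dz'$ and
$(\xi_x,\xi_y,\xi_v)$ is injective. In a conic chart we use instead
$dw/z_0=(1,\xi)\,dz'+(1+z')(0,\xi_v\,dv'+z_0\xi_z\,dz')$.
\end{proof}

In particular, in the two kinds of chart $\dVol_g$ is a smooth multiple of
\begin{equation}\label{eq:volume}
b^{2n}\,\frac{db}b\,d\theta\,dv\qquad\text{and}\qquad
a^{4n+2m}b^{2n}\,\frac{da\,db}{ab}\,d\alpha\,d\theta\,dv .
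\end{equation}

\subsection{Rescaling the neck}

Next we look at a nodal chart at a scale $h$ which may be much larger than the
neck. Along the double locus we use the coordinates
$\zeta=(z,zv)\in\CC^{n-1}$, and we write $d=2n-2$ for its real dimension. Given
$\zeta_0=re^{i\theta}(1,v_0)$, put
\begin{equation}\label{eq:u-eta}
u=h/r,\qquad\eta=r^k/h,\qquad\text{so that}\quad r^{m/2}=\eta u .
\end{equation}
The two scales of the introduction are $u\sim1$ and $\eta\sim1$. Define
$W=(W_1,W')\in\CC\times\CC^{n-2}$ by $\zeta=\zeta_0+hW$. With $\wt z=z/r$ we then
have the first two of the following formulas, and the last two define $X$ and $Y$:
\begin{equation}\label{eq:neck-coords}
\wt z=e^{i\theta}+uW_1,\qquad v=\frac{e^{i\theta}v_0+uW'}{\wt z},\qquad
x=uX\wt z^{\,m+1},\qquad y=\frac{uY}{\wt z}.
\end{equation}

\begin{lemma}\label{lem:neck-scale}
In these coordinates $M$ is $\{XY=\eta^2\}$, and
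$(\rho/h)^2=|\wt z|^{2m+4}|X|^2+|Y|^2$. The metric $h^{-2}g$ is the restriction of
a Hermitian metric $\gamma_\lambda$ in the variables $(X,Y,W)$, which depends only
on
\[
\lambda=(u,r,\theta,v_0).
\]
There are $C_0,r_0>0$ with the following property. For every $B$ there is $u_0>0$
such that, on the ball $|(X,Y,W)|\le B$, the family $\gamma_\lambda$ is smooth for
$0\le u\le u_0$ and $0\le r\le r_0$, and is within a factor $C_0$ of the Euclidean
metric. For $r=0$ and $u>0$, the hypersurfaces $\{Y=0\}$ and $\{X=0\}$ are
isometric to pieces of the two sheets of $\wh C$ about
$\zeta=e^{i\theta}(1,v_0)$, with the metric multiplied by $u^{-2}$.
\end{lemma}

\begin{proof}
The first sentence follows from \eqref{eq:u-eta} and \eqref{eq:neck-coords}. We
have $w=rG(uX,uY,uW)$, where $G=\wt z\,(1,\xi(x,y,v,r\wt z))$ is a holomorphic
immersion near the origin of $\CC^{n+1}$ which depends smoothly on
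$(r,\theta,v_0)$. Hence $dw/h=DG(uX,uY,uW)(dX,dY,dW)$, and $\gamma_\lambda$ is the
squared length of this vector in the ambient metric at the point $rG$. All the
claims follow from this formula.
\end{proof}

Here and below $v_0$ ranges over a closed polydisc inside the chart.

\section{The model problem on the neck}\label{sec:model}

\subsection{Local spectral densities}

Following Cheeger, Gromov and Taylor \cite{CGT}, we first replace the heat kernel
by kernels with finite propagation. Let $\cF$ be the Fr\'echet space of functions
\[
f(\mu)=\int\wh f(\tau)\cos(\tau\sqrt\mu)\,d\tau,
\]
where $\wh f$ is smooth, real, even and supported in $[-1,1]$. Such an $f$ is
entire, and it decays rapidly on $[0,\infty)$ with all its derivatives. We fix
$f\in\cF$ until \S\ref{sec:gaussian}. On a Riemannian $2n$-manifold with a smooth
real function $\varphi$, put
\[
K_h(q)=f(h^2\Delta)(q,q),\qquad
\dot K_h[\varphi](q)=\p_s\big|_{s=0}\,f(h^2\Delta+s\varphi)(q,q).
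\]
We use the following standard facts.

\emph{Locality.} If the ball of radius $2h$ about $q$ is relatively compact, then
by finite propagation speed $K_h(q)$ and $\dot K_h[\varphi](q)$ depend only on the
metric and on $\varphi$ in this ball. They may be computed on any closed manifold
containing it. Also, $h^{2n}K_h$ and $h^{2n}\dot K_h$ are the quantities $K_1$ and
$\dot K_1$ of the metric $h^{-2}g$.

\emph{Smoothness.} On a closed manifold, $K_1$ and $\dot K_1[\varphi]$ are smooth
in $q$ and in any parameters on which the metric and $\varphi$ depend smoothly.
Apply this to $g(q+h\,\cdot)$ and $\varphi(q+h\,\cdot)$ in local coordinates. It
follows that $h^{2n}K_h$ and $h^{2n}\dot K_h[\varphi]$ are smooth and even in $h$
down to $h=0$, jointly with $q$ and the parameters. In particular
\begin{equation}\label{eq:Pj}
\dot K_h[\varphi]\sim\sum_{j\ge0}h^{2j-2n}P_j\varphi,
\end{equation}
where the $P_j$ are differential operators, determined locally by the metric,
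which are multiplied by $c^{-2j}$ when the metric is multiplied by $c^2$. The
coefficient of $h^{-2}$ in $K_h$ is $(4\pi)^{-n}\mathsf a_{n-1}\int_0^\infty f$, as
one sees by comparing Mellin transforms with the heat kernel. Since
$\dot K_h[1]=f'(h^2\Delta)(q,q)$, this gives
\begin{equation}\label{eq:P1}
P_{n-1}1=-(4\pi)^{-n}f(0)\,\mathsf a_{n-1}.
\end{equation}

\subsection{The model operators}

Let $T$ be a complex torus of dimension $n-1$. We use coordinates $(X,Y,W)$ on
$\CP^1\times\CP^1\times T$. For $\eta>0$ the closure $N_\eta$ of $\{XY=\eta^2\}$ is
a closed submanifold. As $\eta\to0$ it degenerates to the union of $N^+=\{Y=0\}$
and $N^-=\{X=0\}$, which meet in $D\simeq T$. Let $N_0$ be the \emph{disjoint}
union of $N^+$ and $N^-$.

Let $\gamma_\lambda$ be Hermitian metrics and $\varphi_\lambda$ real functions on
$\CP^1\times\CP^1\times T$, depending smoothly on a parameter $\lambda$ in a
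compact manifold with corners. Write $\Delta_\eta$ for the Laplacian of the induced
metric $g_\eta$ on $N_\eta$, and set
\[
\cT(\eta,\lambda)=\Tr\big(\varphi_\lambda f(\Delta_\eta)\big),\qquad L=\log(1/\eta).
\]

\begin{proposition}\label{prop:neck}
Fix $\eta_1>0$.
\begin{enumerate}
\item The function $\cT$ and all its $\lambda$-derivatives are bounded uniformly
for $0<\eta\le\eta_1$.
\item As $\eta\to0$, uniformly in $\lambda$,
\[
\cT(\eta,\lambda)=\cT^0(\lambda)+L^{-1}\cT^1(\lambda)+O(L^{-2}).
\]
Here $\cT^0$ and $\cT^1$ are the smooth functions
\[
\cT^0=\Tr\big(\varphi_\lambda f(\Delta_0)\big),\qquad
\cT^1=\pi\sum_\pm\int_D\dot K_1^\pm[\varphi_\lambda]\,\dVol_D,
\]
and $\dot K_1^\pm$ is computed on $N^\pm$.
\end{enumerate}
\end{proposition}

All constants in the rest of this section are independent of $\lambda$ and of
$\eta\le\eta_1$. We give formulas on $N^+$; those on $N^-$ are obtained by
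exchanging $X$ and $Y$. Cut $N_\eta$ along $|X|=|Y|=\eta$. By forgetting $Y$, we
identify one half with $N^+_\eta=\{|X|\ge\eta\}\subset N^+$, and similarly the other
with $N^-_\eta\subset N^-$. Since $Y=\eta^2/X$, the metrics $g_\eta$ and $g_0$ are
uniformly equivalent on $N_\eta^+$, and
\begin{equation}\label{eq:e-eta}
|g_\eta-g_0|\le Ce_\eta,\qquad e_\eta=\min\{1,\ \eta^2(1+|X|^{-2})\}.
\end{equation}
The $L^4(\CP^1)$ norm of $e_\eta$ is $O(\eta^{1/2})$, and $H^1(N^+)$ embeds in
$L^4(\CP^1;L^2(T))$. Therefore
\begin{equation}\label{eq:small}
\|e_\eta\vartheta\|_{L^2}\le C\eta^{1/2}\|\vartheta\|_{H^1},\qquad
\vartheta\in H^1(N_0).
\end{equation}

Let $\cH=H^1(N^+_\eta)\oplus H^1(N^-_\eta)$. It contains $H^1(N_\eta)$ as the
subspace of pairs whose traces agree. Setting
$E\vartheta(X,W)=\vartheta(\eta^2/\bar X,W)$ for $|X|<\eta$ defines an extension
operator $E\colon\cH\to H^1(N_0)$. It is uniformly bounded, because the inversion
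preserves the Dirichlet integral in $X$ and has bounded Jacobian on
$\{|X|\ge\eta\}\subset\CP^1$. By the min-max principle and Weyl's law on $N_0$, the
$i$-th eigenvalue of $1+\Delta_\eta$ is at least $c\,i^{1/n}$. So the resolvents
$R_\eta=(1+\Delta_\eta)^{-1}$ satisfy the Schatten norm bound
\begin{equation}\label{eq:schatten}
\|R_\eta\|_{n+1}\le C.
\end{equation}

Finally, let $U\colon L^2(N_\eta)\to L^2(N_0)$ be the isometry which multiplies by
$(\dVol_{g_\eta}/\dVol_{g_0})^{1/2}$ and extends by zero. Let
\[
J\colon H^2(N_0)\to H^1(D),\qquad J\psi=\psi^+|_D-\psi^-|_D,
\]
which is bounded by the trace theorem in codimension two. We regard $JR_0$ as an
operator into $L^2(D)$.

\begin{lemma}\label{lem:resolvent}
As $\eta\to0$ we have, in operator norm,
\[
UR_\eta U^*=R_0-\frac\pi L\,(JR_0)^*JR_0+O(L^{-2}).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:neck} assuming Lemma \ref{lem:resolvent}]
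Choose $F\in C_c^\infty(\RR)$ with $F(\sigma)=f(1/\sigma-1)$ on $(0,1]$ and $F=0$ on
$(-\infty,0]$. Then $f(\Delta_\eta)=F(R_\eta)$.

For (1), define $L^2$ and $H^{\pm1}$ on $N_\eta$ using one fixed ambient metric.
The quadratic form of $1+\Delta_\eta$ is
$\int\la A_\lambda d\vartheta,d\vartheta\ra+m_\lambda\vartheta^2$, where
$m_\lambda$ is the ratio of the volume forms. The coefficients $A_\lambda$ and
$m_\lambda$ are positive, and they are smooth functions of $\lambda$ and of the
tangent space to $N_\eta$, which lies in a compact Grassmann bundle. So the
associated operator $Q_\lambda\colon H^1\to H^{-1}$, its inverse, and their
$\lambda$-derivatives are bounded uniformly in $\eta$. Multiplication by
$m_\lambda^{1/2}$ commutes with $\varphi_\lambda$, and it conjugates $R_\eta$
unitarily to $m_\lambda^{1/2}Q_\lambda^{-1}m_\lambda^{1/2}$. Now (1) follows from
\eqref{eq:schatten} and Lemma \ref{lem:functions} in Appendix \ref{sec:functions}.

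For (2), note that $UF(R_\eta)U^*=F(UR_\eta U^*)$, because $F(0)=0$. The values of
$\varphi_\lambda$ at corresponding points of $N_\eta$ and $N_0$ differ by $O(\eta)$.
Lemmas \ref{lem:resolvent} and \ref{lem:functions} therefore give the expansion,
with
\[
\cT^1=-\pi\Tr\big(\varphi_\lambda\,dF_{R_0}((JR_0)^*JR_0)\big).
\]
Take an orthonormal basis of real eigenfunctions $e_i$ of $\Delta_0$, each
supported on one of $N^\pm$, with eigenvalues $\nu_i$. By the last statement of
Lemma \ref{lem:functions},
\[
\cT^1=\pi\sum_{i,j}\frac{f(\nu_i)-f(\nu_j)}{\nu_i-\nu_j}\,
\la\varphi_\lambda e_i,e_j\ra\int_DJe_i\,Je_j\,\dVol_D .
\]
The sum converges rapidly. Indeed, for $\nu_i\le\nu_j$ the quotient decays rapidly
in $\nu_i$, and
$|\la\varphi_\lambda e_i,e_j\ra|\le C_l(1+\nu_i)^l(1+\nu_j)^{-l}$ for all $l$. Only
pairs on the same component contribute, and for these $Je_i\,Je_j=e_ie_j|_D$. By
first order perturbation theory, the sum over the pairs on $N^\pm$ is
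$\int_D\dot K_1^\pm[\varphi_\lambda]\dVol_D$.
\end{proof}

\subsection{Parametrix construction}

\begin{proof}[Proof of Lemma \ref{lem:resolvent}]
Both sides are real symmetric operators, so it suffices to compare their quadratic
forms on a real $\sigma\in L^2(N_0)$ of norm one. Put $\psi=R_0\sigma$ and
$j=J\psi$. Then $\|\psi\|_{H^2}$ and $\|j\|_{H^1(D)}$ are bounded. Let $q$ be the
$H^1$ inner product on $\cH$ defined by $g_\eta$, and $\|\cdot\|$ its norm. We
construct an approximation to $R_\eta U^*\sigma$ in two steps.

First we make $\psi$ independent of $X$ near the cut. Let $\chi_0$ be a cutoff
equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
\psi'=\psi-\chi_0(|X|/\eta)\,(\psi-\psi|_D).
\]
Then $\|\psi'-\psi\|_{H^1(N_0)}=O(\eta^{1/2})$. When the derivative falls on the
cutoff, this follows from the embedding of $H^2(N^+)$ in
$C^{1/2}(\CP^1;L^2(T))$. For the other terms it follows from \eqref{eq:small},
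applied to $\psi$ and $d\psi$, and from $\psi|_D\in H^1$. For $\vartheta\in\cH$ we
have $\la\psi,E\vartheta\ra_{H^1(N_0)}=\la\sigma,E\vartheta\ra$, and
$|U\vartheta-E\vartheta|\le Ce_\eta|E\vartheta|$. Using \eqref{eq:e-eta} and
\eqref{eq:small} again, we obtain
\begin{equation}\label{eq:step1}
q(\psi',\vartheta)=\la\sigma,U\vartheta\ra+O(\eta^{1/2})\|\vartheta\|,\qquad
\la\sigma,U\psi'\ra=\la\sigma,R_0\sigma\ra+O(\eta^{1/2}).
\end{equation}

Next we remove the jump of $\psi'$. Let
$\ell=\min\{L,\max\{0,-\log|X|\}\}$, and put
\[
c=\pm\frac{j\,\ell}{2L}\quad\text{on }N^\pm_\eta,\qquad\wt\psi=\psi'-c .
\]
Both traces of $\wt\psi$ on the cut equal $\frac12(\psi^+|_D+\psi^-|_D)$, so
$\wt\psi\in H^1(N_\eta)$. We claim that
\begin{equation}\label{eq:step2}
q(c,\vartheta)=O(L^{-1})\|\vartheta\|\quad\text{for }\vartheta\in H^1(N_\eta),
\qquad q(c,c)=\frac\pi L\|j\|^2_{L^2(D)}+O(L^{-2}).
\end{equation}

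Since $\ell$ is bounded in $L^2$, the part of $q(j\ell,\vartheta)$ coming from
$N_\eta^+$ is $\int j\la d\ell,d\vartheta\ra\dVol+O(\|\vartheta\|)$. In this
integral, replace the coefficients of $g_\eta$ by those of $g_0$ at $X=0$. The
error is $O(\|\vartheta\|)$, because $(|X|+e_\eta)/|X|$ is bounded in
$L^2(\{\eta<|X|<1\})$. As $g_0$ is Hermitian, the resulting integral is, in real
coordinates,
\[
\int_Dj\int\nabla_X\ell\cdot\nabla_X\vartheta\ dX\,\dVol_D
+\sum_{i,l}\iint j\,c_{il}(W)\,\p_{X_i}\ell\ \p_{W_l}E\vartheta\ dX\,dW,
\]
with smooth $c_{il}$. Two integrations by parts turn each term of the sum into
$\iint\ell\,\p_{W_l}(jc_{il})\,\p_{X_i}E\vartheta$, which is $O(\|\vartheta\|)$. In
the first term, the inner integral is $2\pi$ times the mean of $\vartheta$ over
$|X|=\eta$ minus $2\pi$ times its mean over $|X|=1$. The mean over $|X|=1$ is
$O(\|\vartheta\|)$ in $L^2(D)$. If $\vartheta\in H^1(N_\eta)$, the mean over
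$|X|=\eta$ is the same on both halves, and it cancels because $c$ has opposite
signs on them. This proves the first part of \eqref{eq:step2}. For the second, the
integrals of $\ell^2$, $\ell/|X|$ and $(|X|+e_\eta)/|X|^2$ over $\{\eta<|X|<1\}$ are
bounded. Hence each half contributes $2\pi L\|j\|^2_{L^2(D)}+O(1)$ to
$4L^2q(c,c)$, as claimed.

Now let $\psi_\eta=R_\eta U^*\sigma$, so that
$q(\psi_\eta,\vartheta)=\la\sigma,U\vartheta\ra$ for all
$\vartheta\in H^1(N_\eta)$. By \eqref{eq:step1} and \eqref{eq:step2},
$\|\wt\psi-\psi_\eta\|=O(L^{-1})$. Expanding the square of this norm, and then
using \eqref{eq:step1} with $\vartheta=\psi'$ and $\vartheta=c$, we get
\begin{align*}
\la\sigma,U\psi_\eta\ra&=2\la\sigma,U\wt\psi\ra-q(\wt\psi,\wt\psi)+O(L^{-2})\\
&=\la\sigma,R_0\sigma\ra-q(c,c)+O(L^{-2}).
\end{align*}
With the second part of \eqref{eq:step2}, this is the lemma.
\end{proof}

\section{Asymptotics of the heat trace}\label{sec:asymptotics}

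We return to the variety $V$ of Theorem \ref{thm:trace}. Let $m_0$ be a common
multiple of the numbers $m+2$. Let $\cP$ be the finite dimensional space spanned
by the functions $h^\alpha\log^jh$ with
$\alpha\in m_0^{-1}\mathbb Z\cap[-2n,0]$ and $0\le j\le2$. It is invariant under
dilations of $h$.

\begin{proposition}\label{prop:f-trace}
For each $f\in\cF$ there is $p_f\in\cP$ such that, as $h\to0$,
\[
\Tr f(h^2\Delta)=p_f(h)+\kappa f(0)\log\log(1/h)+O(1).
\]
\end{proposition}

The proof occupies \S\S\ref{sec:regular}--\ref{sec:coefficient}.

\subsection{The core and the regular region}\label{sec:regular}

Li and Tian \cite{LT} proved that the Fubini--Study heat kernel of $M$ is bounded
by $C(1+t^{-n})$. This bound is equivalent to a Sobolev inequality on
$C_c^\infty(M)$ \cite[\S2.4]{Dav}, so it holds for every Hermitian metric on
$\CP^N$. Since $|f(\mu)|\le C\int_0^\infty e^{-s(1+\mu)}s^n\,ds$, it gives
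$|K_h|\le Ch^{-2n}$ for $h\le1$. The volume of $M\cap\{|w|\le r\}$ is $O(r^{2n})$,
and so for each fixed $C_1$
\begin{equation}\label{eq:core}
\int_{|w|\le C_1h}|K_h|\,\dVol_g=O(1).
\end{equation}

We have $\Tr f(h^2\Delta)=\int_MK_h\dVol_g$. Insert a finite smooth partition of
unity on the blowup of $\CP^N$ at the singular points. A term $\int\phi K_h$ with
$\phi$ supported away from the exceptional divisors lies in $\cP+O(1)$ by
smoothness. So we may assume that $\phi$ is supported in a chart
\eqref{eq:conic-chart} or \eqref{eq:nodal-chart}. Let $A$ be a large constant, and
let $\chi$ be a cutoff equal to $1$ on $[0,A]$ and to $0$ on $[2A,\infty)$. Write
\[
\int\phi K_h\,\dVol_g=I_{\rm reg}(h)+I_{\rm thin}(h),\qquad
I_{\rm thin}(h)=\int\phi\,\chi(\rho/h)\,K_h\,\dVol_g .
\]

In a nodal chart, split $I_{\rm reg}$ by a cutoff in $|y/x|$ into parts supported
in $|y|\le2|x|$ and in $|x|\le2|y|$. On the first, $\nu=h/|zx|$ is at most
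$\sqrt5/A$. For $A$ large, locality, smoothness and Lemma \ref{lem:regular-scale}
show that $h^{2n}K_h$ is a smooth function of $(a,b,\alpha,\theta,v,\nu)$ there, up
to and including $a=0$, $b=0$ and $\nu=0$. The same is true of $\phi$ and of the
cutoffs. By \eqref{eq:volume}, this part of $I_{\rm reg}$ has the form
\begin{equation}\label{eq:pushforward}
h^{-2n}\iint\Phi\Big(a,b,\frac h{a^{m+2}b}\Big)\,a^{4n+2m}b^{2n}\,
\frac{da\,db}{ab},\qquad\Phi\in C_c^\infty([0,\infty)^3).
\end{equation}
The other part has the same form. In a conic chart we get the same expression with
the variable $a$ omitted. So $I_{\rm reg}\in\cP+O(1)$ in all cases, by Lemma
\ref{lem:pushforward} in Appendix \ref{sec:pushforward}. In a conic chart we also
have $I_{\rm thin}=O(1)$, by \eqref{eq:core}.

\subsection{The thin region}

It remains to study $I_{\rm thin}$ in a nodal chart. Choose a real
$\beta\in C_c^\infty(\CC^{n-1})$, supported in the unit ball, with integral one and
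with vanishing moments of orders $1,\dots,d$. Then
\begin{equation}\label{eq:smear}
I_{\rm thin}=\int h^{-d}\left[\int\phi\,\chi(\rho/h)\,
\beta\Big(\frac{\zeta-\zeta_0}h\Big)K_h\,\dVol_g\right]d\zeta_0 .
\end{equation}

We write the bracket in the coordinates of Lemma \ref{lem:neck-scale}. For $u_0$
small and $u\le u_0$, the weight $\varphi_\lambda=\phi\,\chi(\rho/h)\beta(W)$ is
smooth in $(X,Y,W)$ and $\lambda$, and it is supported in $|X|,|Y|\le3A$, $|W|\le1$.
We take $A$ so large, depending on $C_0$, that $\chi(\rho/h)=1$ within distance $2$
of $\{X=Y=0\}$. We then take $B$ so large that the $2$-neighborhood of the support
lies in the ball of radius $B/2$, and finally we fix $u_0$. Embed the ball of
radius $B$ in $\CP^1\times\CP^1\times T$, for a large torus $T$. Outside the ball of
radius $B/2$, interpolate between $\gamma_\lambda$ and a fixed Hermitian metric.

By locality, the bracket in \eqref{eq:smear} is now exactly the function
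$\cT(\eta,\lambda)$ of Proposition \ref{prop:neck}. It vanishes for
$\eta>\eta_1:=3A$, so for small $h$ only $r\le r_0$ contributes. The part $u>u_0$ of
\eqref{eq:smear} is $O(1)$ by \eqref{eq:core}. Since
$d\zeta_0=r^{d-1}dr\,d\theta\,dv_0$, we obtain
\begin{equation}\label{eq:thin}
I_{\rm thin}=\int_{h/u_0}^\infty u^{-d}\,\cG(\eta;u,r)\,\frac{dr}r+O(1),\qquad
\cG=\iint\cT\,d\theta\,dv_0 .
\end{equation}
The function $\cG$ is defined for independent values of $\eta$, $u$ and $r$. In the
integral they are related by \eqref{eq:u-eta}.

By Proposition \ref{prop:neck}(1), $\cG$ has a Taylor expansion
$\sum\cG_{ij}(\eta)u^ir^j$ whose coefficients and remainder constants are bounded
uniformly in $\eta$. On the support of the integrand,
$r=(\eta u)^{2/m}\le Cu^{2/m}$. So a Taylor remainder of high order is
$O(u^{d+1})$, and it contributes $O(1)$ to \eqref{eq:thin}. The term of index
$(i,j)$ contributes
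\[
I_{ij}=\int_{h/u_0}^\infty u^e\,\eta^{2j/m}\,\cG_{ij}(\eta)\,\frac{dr}r,\qquad
e=i-d+\frac{2j}m .
\]
Note that $dr/r=-du/u=d\eta/(k\eta)$. There are three cases.

\begin{itemize}
\item[(a)] If $e>0$, or if $e=0$ and $j>0$, then $I_{ij}=O(1)$.
\item[(b)] If $e<0$, extending the integral down to $r=0$ changes it by at most
$C\int_{u_0}^\infty u^e\,du/u=O(1)$. Since $u=h^{(k-1)/k}\eta^{-1/k}$, the extended
integral is a constant times $h^{e(k-1)/k}=h^{(m(i-d)+2j)/(m+2)}$, which lies in
$\cP$.
\item[(c)] If $(i,j)=(d,0)$, then
$I_{d0}=k^{-1}\int_{\eta_0}^{\eta_1}\cG_{d0}(\eta)\,d\eta/\eta$, with
$\eta_0=u_0^{-k}h^{k-1}$.
\end{itemize}

To evaluate (c), we apply Proposition \ref{prop:neck}(2) at $r=0$. It gives smooth
functions $\cG^0,\cG^1$ on $[0,u_0]$ such that
\[
\mathcal E_\eta(u)=\cG(\eta;u,0)-\cG^0(u)-L^{-1}\cG^1(u)
\]
is $O(L^{-2})$ as $\eta\to0$. By Proposition \ref{prop:neck}(1), $\mathcal E_\eta$ is
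bounded in $C^{4d}[0,u_0]$. The Landau--Kolmogorov inequality
$\|\mathcal E\|_{C^d}\le C\|\mathcal E\|_{C^0}^{3/4}\|\mathcal E\|_{C^{4d}}^{1/4}$
therefore yields
\[
\cG_{d0}(\eta)=b_0+b_1L^{-1}+O(L^{-3/2}),
\]
where $b_0$ and $b_1$ are the Taylor coefficients of $u^d$ in $\cG^0$ and $\cG^1$.
The error is integrable at $L=\infty$. Hence $I_{d0}$ is a multiple of $\log h$,
plus $k^{-1}b_1\log\log(1/h)$, plus $O(1)$. We have shown that
\begin{equation}\label{eq:thin-result}
I_{\rm thin}\in\cP+\frac{2b_1}{m+2}\log\log\frac1h+O(1).
\end{equation}

\subsection{The coefficient of the double logarithm}\label{sec:coefficient}

We compute $b_1$ on the tangent cone. For $\varphi\in C_c^\infty(\wh C)$ and small
$h$, put
\begin{equation}\label{eq:Q}
\mathcal Q(h,\varphi)=\pi h^2\int_{\wh D}\dot K_h[\varphi]\,\dVol
\ \sim\ \pi\sum_{j\ge0}h^{2j-d}\int_{\wh D}P_j\varphi\,\dVol .
\end{equation}
This is the quantity $\cT^1$ for the cone with its metric multiplied by $h^{-2}$.
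It is unchanged if $h$ and $\varphi$ are dilated together. Let
$\phi_0=\phi(x,y,v,0)$, which is a function on $\wh C$ that is homogeneous of degree
zero. By locality and the choice of $A$, the factor $\chi$ in $\varphi_\lambda$ does
not affect $\cT^1$. So the last statement of Lemma \ref{lem:neck-scale}, followed by
a dilation, gives for every $r>0$
\[
\cG^1(h/r)=\iint\mathcal Q\Big(h,\ \phi_0\,\beta\Big(\frac{\zeta-\zeta_0}h\Big)\Big)
\,d\theta\,dv_0,\qquad\zeta_0=re^{i\theta}(1,v_0).
\]
Choose $\omega\in C_c^\infty(0,\infty)$ with $\int\omega\,dr/r=1$. Multiply by
$\omega(r)(h/r)^{-d}$ and integrate against $dr/r$. By linearity of $\mathcal Q$,
\[
\int\omega(r)\Big(\frac hr\Big)^{-d}\cG^1\Big(\frac hr\Big)\frac{dr}r
=\mathcal Q(h,\phi_0\,\omega_h),\qquad
\omega_h(\zeta)=\int\omega(|z-hW_1|)\,\beta(W)\,dW .
\]
The coefficient of $h^0$ on the left is $b_1$. By the moment conditions,
$\omega_h=\omega(|z|)+O(h^{d+1})$ in $C^\infty$. Comparing with \eqref{eq:Q}, we get
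\[
b_1=\pi\int_{\wh D}P_{n-1}\big(\phi_0\,\omega(|z|)\big)\,\dVol .
\]

The operator $P_{n-1}$ is homogeneous of degree $-d$, and $\wh D$ is a cone of
dimension $d$. By the Leibniz rule, the integrand is $\omega\,P_{n-1}\phi_0$ plus a
sum of terms $c_i\cdot(r\p_r)^i\omega$ with $i\ge1$, where each $c_i$ is homogeneous
of degree $-d$. These terms integrate to zero along every ray. Therefore
\[
b_1=\pi\int_{\wh D_1(p)}P_{n-1}\phi_0\,\dVol .
\]
Now sum \eqref{eq:thin-result} over the partition of unity. The functions $\phi_0$
add up to $1$ on $\wh C$. By \eqref{eq:P1}, the total coefficient of
$\log\log(1/h)$ is
\[
\sum_p\int_{\wh D_1(p)}\frac{2\pi}{m+2}\,P_{n-1}1\,\dVol=\kappa f(0).
\]
This completes the proof of Proposition \ref{prop:f-trace}.

\subsection{Passage to the heat kernel}\label{sec:gaussian}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Put $\Lambda(h)=\log\log(e+1/h)$, and normalize $p_f$ to have no constant term. For
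each $h$, the map $f\mapsto\Tr f(h^2\Delta)$ is continuous on $\cF$. Taken in order
of decreasing size, the coefficients of $p_f$ are pointwise limits of continuous
linear functionals. So they are continuous, by the Banach--Steinhaus theorem. The
trace is bounded for $h\ge1$. A second application of the same theorem then gives a
continuous seminorm on $\cF$ such that
\begin{equation}\label{eq:uniform}
\big|\Tr f(h^2\Delta)-p_f(h)-\kappa f(0)\Lambda(h)\big|\le(1+h)\|f\|
\qquad\text{for all }h>0.
\end{equation}

Insert a dyadic partition of unity in $\tau$ into
$e^{-\mu}=(4\pi)^{-1/2}\int e^{-\tau^2/4}\cos(\tau\sqrt\mu)\,d\tau$. This writes
$e^{-\mu}=\sum_{i\ge0}f_i(4^i\mu)$, where $f_i\in\cF$, every seminorm of $f_i$ is
$O(2^{-il})$ for all $l$, and $\sum f_i(0)=1$. Apply \eqref{eq:uniform} to $f_i$ at
$2^ih$ and sum over $i$. The series $\sum p_{f_i}(2^ih)$ converges in $\cP$, and
$|\Lambda(2^ih)-\Lambda(h)|\le i$. Hence
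$\Tr e^{-h^2\Delta}\in\cP+\kappa\Lambda(h)+O(1)$. Setting $t=h^2$ gives
\eqref{eq:trace}.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
In suitable unitary coordinates, a branch of $\Gamma$ at a node is
$[1:x:cx^2+O(x^3)]$, with $c\in\CC^{N-2}$. It has a flex at $x=0$ exactly when
$c=0$. Its Fubini--Study metric is $(1+(4|c|^2-2)|x|^2+O(|x|^3))|dx|^2$, so its Gauss
curvature at $0$ is $K=4-8|c|^2$. Near $(1,0,0)$ the cone over the branch agrees to
second order with the product of a line and the curve $(x,cx^2)$. Its scalar
curvature there is thus $S=-16|c|^2=2K-8$. The branch contributes one circle of
length $2\pi$ to $\wh D_1$, on which $\mathsf a_1=(K-4)/3$. So \eqref{eq:kappa}
becomes \eqref{eq:kappa-surface}, and the claims about the sign follow.

The singular points of the quartic \eqref{eq:quartic} are $p=[1:0:0:0]$ and the
three points with $w_0=w_3=w_1^3+w_2^3=0$. The latter are of type $A_3$. For them
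$\Gamma$ is a pair of lines, so they do not contribute to $\kappa$. At $p$, the curve
$\Gamma$ is the cubic $w_1w_2w_3+w_1^3+w_2^3=0$, whose only singularity is a node at
$[0:0:1]$. Near it, put $(w_1,w_2,w_3)=z(x,y,1)$. The blowup is then
$xy+x^3+y^3+z=0$, so $m=1$. The branches are $y=-x^2+\dots$ and $x=-y^2+\dots$, so
$K_\pm=-4$ and $\kappa=16/36=4/9$.

The Segre embedding induces the product metric on $M\times\CP^l$, so the heat traces
multiply. The product is a finite sum of terms $t^\alpha\log^jt$, plus a nonzero
multiple of $t^{-l}\log\log(1/t)$, plus $O(t^{-l})$. Near $s=l$, its Mellin transform
differs from a meromorphic function by a nonzero multiple of $(s-l)^{-1}\log(s-l)$,
up to an error $O((s-l)^{-1})$ as $s\downarrow l$. So it is not meromorphic at $s=l$.
\end{proof}

In higher dimensions we use the leading term of the heat invariants. By Branson,
Gilkey and {\O}rsted \cite{BGO}, for $j\ge1$,
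\begin{equation}\label{eq:leading}
\mathsf a_j=\frac{j\cdot j!}{(2j+1)!}\,(-\Delta)^{j-1}S
+(\text{terms at least quadratic in the curvature}).
\end{equation}
The quadratic and higher terms involve at most $2j-2$ derivatives of the metric.

\begin{proposition}\label{prop:example}
For every $n\ge2$ there is an irreducible $V\subset\CP^N$ of dimension $n$ with
exactly one singular point, of nodal type, such that $\kappa>0$ for the
Fubini--Study metric.
\end{proposition}

\begin{proof}
Let $V_0$ be the affine variety which is the closure of the image of
\[
\CC\times\CC^{n-1}\ni(x,\tau)\longmapsto(x^i\tau_a,\ x\tau_a\tau_b),\qquad
1\le i\le n+1,\quad1\le a\le b\le n-1 .
\]
The largest modulus of these monomials is always attained by one of $x\tau_a$,
$x^{n+1}\tau_a$ or $x\tau_a^2$. So the corresponding affine charts cover the blowup
of $V_0$ at the origin. By symmetry we may take the distinguished index to be $1$.
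Write $\tau=y\mathbf v$, with $\mathbf v=(1,v)$. In the three charts the map is
\begin{align*}
&z\,\big(x^{i-1}\mathbf v_a,\ y\,\mathbf v_a\mathbf v_b\big),&&z=xy,\\
&z\,\big(x_1^{\,n+1-i}\mathbf v_a,\ z\,x_1^{2n+1}\mathbf v_a\mathbf v_b\big),
&&z=x^{n+1}y,\quad x_1=1/x,\\
&z\,\big(y_1(zy_1^2)^{i-1}\mathbf v_a,\ \mathbf v_a\mathbf v_b\big),
&&z=xy^2,\quad y_1=1/y .
\end{align*}
In each case the blowup is a graph over $\CC^n$, with coordinates $(x,y,v)$,
$(x_1,v,z)$ and $(y_1,v,z)$ respectively, and $\Gamma=\{z=0\}$. Thus the origin is
the only singular point of $V_0$, and it is of nodal type with $m=1$.

For $s\ge0$, let $H_s$ be the Hermitian form on the ambient space in which the
coordinates are orthogonal, the coordinates $x^{n+1}\tau_a$ have weight $1+s$, and
the others have weight $1$. Let $\kappa(s)$ be the number \eqref{eq:kappa} defined by
$H_s$. The coordinates $x^{n+1}\tau_a$ vanish on the sheet $\{x=0\}$ of the tangent
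cone. So this sheet, and the volume form of $\wh D_1$, do not depend on $s$. Near
$\wh D$ the other sheet has coordinates $x$ and $\zeta=z\mathbf v$. On it
$\wh D=\{x=0\}$, and the metric is
\[
\sum_{i=0}^n|d(x^i\zeta)|^2+s\,|d(x^n\zeta)|^2 .
\]
The sum equals $|d\zeta|^2+|\zeta|^2|dx|^2$ at $x=0$. The last term is
$sn^2|x|^{2n-2}|\zeta|^2|dx|^2+O(|x|^{2n-1})$. It leaves the derivatives of the metric
of order less than $2n-2$ unchanged along $\wh D$, and it changes $S$ by
\[
-sn^2|\zeta|^{-2}\cdot4\p_x\p_{\bar x}|x|^{2n-2}+O(|x|^{2n-3}).
\]
At $x=0$, $|\zeta|=1$, it therefore changes $(-\Delta)^{n-2}S$ by $-4^{n-1}(n!)^2s$,
and it does not change the other terms of $\mathsf a_{n-1}$ in \eqref{eq:leading}.
Hence $\kappa(s)=\kappa(0)+cs$ with $c>0$. Fix $s$ with $\kappa(s)>0$.

By Hironaka's theorem \cite{Hir}, we can resolve the singularities at infinity of the
projective closure of $V_0$ without changing $V_0$. This gives a projective variety
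$V\subset\CP^N$ whose only singular point $p$ is the origin of $V_0$. Extend $H_s$
from the Zariski tangent space $T_pV$ to a positive Hermitian form on $T_p\CP^N$.
After a projective linear change of the embedding, this form is the Fubini--Study
metric at $p$. Since \eqref{eq:kappa} depends only on the Hermitian form on $T_pV$,
we then have $\kappa=\kappa(s)>0$.
\end{proof}

\appendix

\section{Functions of self-adjoint operators}\label{sec:functions}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_l$ for the Schatten norms.

\begin{lemma}\label{lem:functions}
Let $F\in C_c^\infty(\RR)$ vanish to infinite order at $0$, and let $\mathcal B$ be
the set of self-adjoint operators with $\|R\|_{n+1}\le C_1$. If
$R_\lambda\in\mathcal B$ is smooth in operator norm, then $F(R_\lambda)$ is smooth in
trace norm. The bounds on its derivatives depend only on $F$, on $C_1$, and on the
operator norms of the derivatives of $R_\lambda$. For $R,R'\in\mathcal B$ and bounded
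$B$,
\[
\|F(R')-F(R)-dF_R(R'-R)\|_1\le C\|R'-R\|^2,\qquad\|dF_R(B)\|_1\le C\|B\| .
\]
In an eigenbasis of $R$ with eigenvalues $\sigma_i$, the linear map $dF_R$ multiplies
the $(i,j)$ matrix entry by $(F(\sigma_i)-F(\sigma_j))/(\sigma_i-\sigma_j)$, which is
read as $F'(\sigma_i)$ if $\sigma_i=\sigma_j$.
\end{lemma}

\begin{proof}
Given $l$, write $F(\sigma)=\sigma^{n+1+l}F_1(\sigma)$ with
$F_1\in C_c^\infty(\RR)$. By Fourier inversion there is a Schwartz function $G$ with
\[
F(R)=R^{\,n+1+l}\int G(\tau)e^{i\tau R}\,d\tau .
\]
Duhamel's formula shows that the integral is smooth in operator norm, with bounded
multilinear derivatives. Each term in a derivative of $F(R)$ of order at most $l$
contains at least $n+1$ undifferentiated factors $R$. By H\"older's inequality, its
trace norm is at most a constant times the product of the operator norms of the
inserted derivatives. Taylor's formula with integral remainder now gives smoothness
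in trace norm. Applied on the segment from $R$ to $R'$, which lies in $\mathcal B$, it
gives the displayed estimate. The formula for $dF_R$ holds for exponentials by
Duhamel's formula, and for $F$ by superposition.
\end{proof}

\section{Pushforward of the regular region}\label{sec:pushforward}

The following is the special case of Melrose's pushforward theorem \cite{Mel} for the
map $(a,b,\nu)\mapsto h=a^{m+2}b\,\nu$. We include the short proof.

\begin{lemma}\label{lem:pushforward}
The integral $I(h)$ in \eqref{eq:pushforward} lies in $\cP+O(1)$ as $h\to0$. The same
holds if the variable $a$ is omitted.
\end{lemma}

\begin{proof}
The function $I$ is $O(h^{-2n})$ and vanishes for large $h$. For
$\operatorname{Re}s>2n$,
\[
\int_0^\infty h^sI(h)\,\frac{dh}h=\iiint\Phi(a,b,\nu)\,
a^{(m+2)s-2m(n-1)}\,b^s\,\nu^{s-2n}\,\frac{da\,db\,d\nu}{ab\nu}.
\]
Integration by parts in each variable continues this meromorphically to $\CC$, with
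rapid decay in vertical strips. The poles have order at most three, and they lie in
$(m+2)^{-1}\mathbb Z\cap(-\infty,2n]$. If $a$ is omitted, they are integers not
exceeding $2n$. Invert the Mellin transform and move the contour to
$\operatorname{Re}s=-1/(2m_0)$. The residues add up to an element of $\cP$, and the
remaining integral tends to zero with $h$.
\end{proof}

\end{document}
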